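\documentclass[11pt,twoside]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsfonts,amssymb,amsmath,latexsym}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\cX}{{\cal X}}
\newcommand{\cL}{{\cal L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\lbd}{\lambda}
\newcommand{\KL}{\mathrm{KL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}{Remark}

\begin{document}

\title{A sampling formula for coalescent point processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Coalescent point processes are the random trees with i.i.d.\ node depths. They describe the genealogy of binary branching populations with general lifetimes. Under neutral mutation, their mean allele frequency spectrum is well understood, but they have lacked a counterpart of Ewens' sampling formula.

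We give one. For any branch length density and any sample size, the probability of each allelic partition is an explicit integral, and the generating function of the whole spectrum is given by a closed system of three ordinary differential equations.

Then we evaluate the formula for large samples. Uniformly over all partitions of $n$, the log-probability is $-nI+o(n)$, where $I$ comes from a shooting problem for this system. Convex duality gives the same result for the Kingman coalescent with an arbitrary history of population size, when this size is of order $n$.

Last, we show that no neutral binary genealogy gives a partition a probability larger than $e^2n^2e^{-D}$, where $D$ is the relative entropy of its spectrum with respect to the nearest mixture of geometric laws. Coalescent point processes attain this bound up to a factor $e^{o(n)}$. Thus the limiting spectra found by Lambert are the only neutral ones, and $D$ yields a test of neutrality which is valid under every demography and has the best error exponent.
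\end{abstract}
\medskip
\textit{Running head.} A sampling formula for coalescent point processes.

\section{Introduction}

\subsection{The coalescent point process}

Let $H_1,H_2,\ldots$ be independent copies of a positive r.v.\ $H$ with density $f$, and put $H_0=\infty$. Draw branch $i$ as a vertical segment from depth $0$ to depth $H_i$. The lineage of individual $i$ lies at depth $x$ on branch $\max\{j\le i:H_j>x\}$, so that individuals $i<j$ coalesce at depth $\max\{H_{i+1},\ldots,H_j\}$. This tree is the \emph{coalescent point process} \cite{P,L09}, and individuals $0,\ldots,n-1$ form the \emph{sample} of size $n$. We write
$$
F(x):=\PP(H\le x),\qquad W:=\frac1{1-F},\qquad t^*:=\sup\{x:F(x)<1\}\in(0,\infty].
$$
We make no moment assumption, and $H$ may be bounded.

A \emph{splitting tree} is a population whose members have i.i.d.\ lifetimes and give birth at constant rate. Given that it has $n$ members at time $t$, their genealogy is that of a sample of size $n$ as above, with $H$ conditioned to be less than $t$ \cite{L10}. A uniform sample from such a population has a genealogy which is a mixture of coalescent point processes \cite{L18}.

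\subsection{Mutation scheme}

Neutral mutations fall on the branches according to independent Poisson processes of rate $\theta>0$, and each creates a new allele. An individual carries the allele of the most recent mutation on her lineage. The depth of this mutation is the \emph{age} of the allele. Let $A_n(k)$ be the number of alleles carried by $k$ individuals of the sample, and $\bA_n:=(A_n(k))_{k\ge1}$. For sequences $a$ and $u$ we write
$$
\|a\|:=\sum_k k|a_k|,\qquad u^a:=\prod_k u_k^{a_k}.
$$
A \emph{spectrum of size $n$} is a sequence $a$ of nonnegative integers with $\|a\|=n$. There are at most $\exp(\pi\sqrt{2n/3})$ of them. The geometric law is denoted by $G_\gamma(k):=(1-\gamma)\gamma^{k-1}$, for $k\ge1$ and $\gamma\in[0,1)$.

For the Kingman coalescent \cite{Ki}, the law of $\bA_n$ is Ewens' sampling formula \cite{Ew}. For coalescent point processes, Lambert \cite{L09} proved that almost surely
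\begin{equation}\label{eq:lambert}
\frac{A_n(k)}n\longrightarrow\int_0^{t^*}\frac{\theta e^{-\theta x}}{W_\theta(x)^2}\Big(1-\frac1{W_\theta(x)}\Big)^{k-1}dx,
\qquad W_\theta(x):=1+\int_0^xe^{-\theta h}W'(h)\,dh .
\end{equation}
Champagnat and Lambert \cite{CL1,CL2} obtained the exact mean spectrum of splitting trees and studied their largest families. Champagnat and Henry \cite{CH} found a recursion for all joint factorial moments; this is the closest earlier result on the full law. Duchamps and Lambert \cite{DL} computed the mean spectrum at the boundary of the tree. Richard \cite{R}, who treats mutations at birth, points out the absence of a counterpart of Ewens' formula.

For other genealogies, Griffiths and Lessard \cite{GL} express the sampling probabilities under variable population size as sums of expectations over the coalescence times, and M\"ohle \cite{M} gives a recursion for multiple mergers. Large deviations are known for Ewens' formula itself \cite{Fe}. To our knowledge, they have not been obtained for the spectrum of a coalescent point process or of a coalescent with variable size.

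\subsection{Examples of genealogies}

\paragraph{Birth--death processes.} The Yule tree has $W(x)=e^x$. The critical birth--death process has $W(x)=1+x$, and then \eqref{eq:lambert} is Fisher's logarithmic series $\theta k^{-1}(1+\theta)^{-k}$ \cite{L09}.

\paragraph{Kingman coalescent with variable size.} Let $\rho$ be a positive, measurable, locally bounded function with $\int_0^\infty\rho=\infty$. We denote by $\PP^\rho_n$ the law under which each pair of lineages merges at depth $x$ at rate $\rho(x)/n$. The population size is thus $n/\rho(x)$. When $\rho\equiv2$, the spectrum $\bA_n$ follows Ewens' formula with parameter $n\theta$.

\paragraph{Neutral binary genealogies.} Take $n-1$ distinct positive depths with an arbitrary joint law. At each of them, merge a pair of lineages chosen uniformly, independently of the depths and of the other choices. We call the result a \emph{neutral binary genealogy}. Equivalently, up to the labels of the leaves, one uses the given depths in uniform random order as $H_1,\ldots,H_{n-1}$ (see \cite{LS}). All the preceding trees are of this kind.

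\subsection{Statements, outline, examples}

Section \ref{sec:law} gives the law of $\bA_n$. Theorem \ref{thm:formula} is the sampling formula. Theorem \ref{thm:gf} concerns the generating function. Given weights $u=(u_k)_{k\ge1}$, put $U(\gamma):=\sum_ku_k\gamma^{k-1}$ and consider the system
\begin{equation}\label{eq:ode}
\alpha'=f\alpha^2+\theta\beta\,U(\gamma),\qquad
\beta'=(2f\alpha-\theta)\beta,\qquad
\gamma'=f\beta,
\end{equation}
started from $(\alpha,\beta,\gamma)(0)=(0,s,0)$. Then, as formal series in $s$,
$$
\sum_{n\ge1}s^n\,\EE\big(u^{\bA_n}\big)=\alpha(\infty).
$$
Throughout, differential equations are meant in integrated form.

Section \ref{sec:large} deals with large samples. Call $(s,u)$ \emph{admissible} if $s$ and all the $u_k$ are positive, if $u_k=1$ for all large $k$, and if the solution of \eqref{eq:ode} exists on $[0,t^*)$ with $\gamma<1$. Set
\begin{equation}\label{eq:I}
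I(y):=\sup\Big\{\log s+\sum_ky_k\log u_k:\ (s,u)\mbox{ admissible}\Big\}.
\end{equation}
Theorem \ref{thm:large} states that, uniformly over all spectra $a$ of size $n$,
$$
\PP(\bA_n=a)=\exp\big(-nI(a/n)+o(n)\big).
$$
Theorem \ref{thm:kingman} is the same statement under $\PP_n^\rho$, with a rate function obtained by optimising over coalescent point processes.

Section \ref{sec:all} covers all neutral binary genealogies. For a finite measure $\nu$ on $[0,1)$, put $\nu_k:=\int G_\gamma(k)\,\nu(d\gamma)$, and define
\begin{equation}\label{eq:D}
D(y):=\inf_\nu\sum_k\Big(y_k\log\frac{y_k}{\nu_k}-y_k+\nu_k\Big).
\end{equation}
Theorem \ref{thm:all} states that $\PP(\bA_n=a)\le e^2n^2e^{-D(a)}$ for every such genealogy, and that coalescent point processes attain this bound up to a factor $e^{o(n)}$.

Here are two examples. The critical birth--death process and Ewens' formula with parameter $n\theta$ both lead to the logarithmic series, but their rate functions differ. A monomorphic sample has the exponent $-\log\EE(e^{-\theta H})$ in the first model, and $(1+\theta)\log(1+\theta)-\theta\log\theta$ in the second. For $\theta=1$, these are about $0.91$ and $1.39$. Next, if every allele is carried by two individuals, then $D(a)=n\log2$. The largest probability that a neutral binary genealogy can give to this partition is therefore $2^{-n+o(n)}$.

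\begin{rem}
Unlike Ewens' formula, ours is not a product, and we do not claim that it can be evaluated in polynomial time. We give no rate for the terms $o(n)$. The results rely on the tree being binary.
\end{rem}

\section{The law of the allelic partition}\label{sec:law}

\subsection{Statement}

Given distinct depths $x_1,\ldots,x_K$ and indeterminates $\xi_1,\ldots,\xi_K$, define a polynomial $g(x)$ in the $\xi_j$ by the triangular recursion
$$
g(x)=1-\sum_{j:\,x_j<x}\xi_j\,g(x_j)\,\big(F(x)-F(x_j)\big)\qquad 0\le x\le\infty .
$$
We write $[\xi_1\cdots\xi_K]$ for the coefficient of $\xi_1\cdots\xi_K$ in a power series.

\begin{thm}\label{thm:formula}
Let $a$ be a spectrum of size $n$ with $K$ alleles, whose sizes are listed as $k_1,\ldots,k_K$. Then
\begin{multline*}
\PP(\bA_n=a)=\frac{\theta^K}{\prod_ka_k!}\int_{(0,\infty)^K}dx_1\cdots dx_K\\
[\xi_1\cdots\xi_K]\ \frac{\sum_j\xi_jg(x_j)}{g(\infty)}\ \prod_{j=1}^K\frac{e^{-\theta x_j}}{g(x_j)^2}\left(\int_0^{x_j}\frac{e^{-\theta h}f(h)}{g(h)^2}\,dh\right)^{k_j-1}.
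\end{multline*}
Without the outer integral, the right-hand side is the joint density of the ages of the alleles on $\{\bA_n=a\}$, when alleles of equal size are labelled at random.
\end{thm}

For $K=1$, this reads $\int_0^\infty\theta e^{-\theta x}\big(\int_0^xe^{-\theta h}f(h)\,dh\big)^{n-1}dx$. For $n=K=2$ and $x_1<x_2$, the coefficient equals $2e^{-\theta(x_1+x_2)}(1-F(x_1))$, and one recovers the value $1-\EE(e^{-2\theta H})$.

Now let $\bA_n(x)$ be the spectrum of the alleles of age at most $x$. Let $Z_n(x)$ be the number of individuals whose allele is older. Define
$$
\Phi(x;z):=\sum_{n\ge1}s^n\,\EE\Big(z^{Z_n(x)}\,u^{\bA_n(x)},\ \max_{1\le i<n}H_i\le x\Big).
$$

\begin{thm}\label{thm:gf}
The system \eqref{eq:ode} has a unique solution in formal series in $s$ without constant term, and
$$
\Phi(x;z)=\alpha(x)+\frac{\beta(x)\,z}{1-\gamma(x)\,z}\,.
$$
In particular, $\EE(u^{\bA_n})$ is the limit, as $x\to\infty$, of the coefficient of $s^n$ in $\alpha(x)$.
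\end{thm}

\begin{rem}
Taking $U(\gamma)=v/(1-\gamma)$ gives the generating function, in $v$, of the number of alleles. Taking $U(\gamma)=1+\gamma+\cdots+\gamma^{L-1}$ gives the probability that no family exceeds $L$. For $s=1$ and $u\equiv1$, one checks by substitution that the solution is
\begin{equation}\label{eq:zero}
\alpha_0=W-\frac{e^{-\theta x}W^2}{W_\theta},\qquad\beta_0=\frac{e^{-\theta x}W^2}{W_\theta^2},\qquad\gamma_0=1-\frac1{W_\theta}\,.
\end{equation}
This special case is the law of the clonal family found in \cite{CL1}.
\end{rem}

\subsection{The key lemma}

Equations in the time of origin of the tree were used in \cite{CL1}, and the homographic solution of Riccati equations for birth--death processes goes back to Kendall \cite{Ke}. The point here is that all the other alleles act on a clone through a source term which does not depend on $z$.

We work with formal series in $s$ and the $\xi_j$, without constant term, whose coefficients are polynomials in $z$ and the $u_k$.

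\begin{lem}\label{lem:key}
Let $S(x)$ be such a series, not involving $z$, with $S(0)=0$ and with right-continuous coefficients of locally finite variation. The equation
\begin{equation}\label{eq:riccati}
d\Phi=\big(f\Phi^2-\theta(\Phi-\Phi|_{z=0})\big)\,dx+dS,\qquad\Phi(0)=sz,
\end{equation}
has a unique solution. It is $\alpha+\beta z/(1-\gamma z)$, where $(\alpha,\beta,\gamma)$ starts from $(0,s,0)$ and
$$
d\alpha=f\alpha^2\,dx+dS,\qquad\beta'=(2f\alpha-\theta)\beta,\qquad\gamma'=f\beta .
$$
\end{lem}

\paragraph{Proof.}
In each of these equations, the terms of a given total degree in $(s,\xi)$ solve a linear system driven by $S$ and by terms of lower degree. This gives existence and uniqueness. Put $q:=z/(1-\gamma z)$, so that $q'=\gamma'q^2$. With $\Phi=\alpha+\beta q$, equation \eqref{eq:riccati} becomes
$$
d\alpha+(\beta'q+\beta\gamma'q^2)\,dx=\big(f\alpha^2+(2f\alpha-\theta)\beta q+f\beta^2q^2\big)\,dx+dS,
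$$
which holds by the three equations.\hfill$\Box$

\subsection{Proofs of the theorems}

\paragraph{Proof of Theorem \ref{thm:gf}.}
Let $\Psi(x)$ be obtained from $\Phi(x;z)$ by replacing $z^k$ with $u_k$ for each $k\ge1$. Go down branch $0$ from depth $x$, until meeting either a mutation or the top of the highest other branch. If neither is met, then $n=1$. If a mutation is met first, at depth $h$, then it gives its allele to the $Z_n(h)$ individuals with no younger mutation, and $Z_n(x)=0$. If a branch is met first, at depth $h$, then the sample splits into two independent parts whose branches are shorter than $h$. Therefore
$$
\Phi(x;z)=sze^{-\theta x}+\int_0^xe^{-\theta(x-h)}\big(\theta\Psi(h)+f(h)\Phi(h;z)^2\big)\,dh .
$$
This is \eqref{eq:riccati} with $dS=\theta(\Psi-\Phi|_{z=0})\,dx$. By Lemma \ref{lem:key}, the coefficient of $z^k$ in $\Phi$ is $\beta\gamma^{k-1}$ for $k\ge1$. Hence $\Psi-\Phi|_{z=0}=\beta U(\gamma)$, and \eqref{eq:ode} holds. The system determines the coefficients of $s^n$ in $\beta$, $\gamma$ and $\alpha$, in this order, from those of lower degree, whence uniqueness. Finally $\alpha=\Phi|_{z=0}$, and for large $x$ all branches are shorter than $x$ and $Z_n(x)=0$.\hfill$\Box$

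\paragraph{Proof of Theorem \ref{thm:formula}.}
Count the lists of $K$ distinct mutations such that the $j$-th one is the most recent mutation of exactly $k_j$ individuals. There are $\prod_ka_k!$ such lists if $\bA_n=a$, and none otherwise. We compute the mean number of lists by the multivariate Mecke formula \cite[Theorem 4.4]{LP}. Thus we place $K$ labelled points on the tree with intensity $\theta^Kdx_1\cdots dx_K$. We require that point $j$ be the first one met by exactly $k_j$ lineages. The remaining Poisson mutations must avoid the paths which join the individuals to these first points.

Fix the depths $x_1,\ldots,x_K$ and cut the tree at the $K$ points. Call \emph{piece of height $x$} a plane binary tree hanging from depth $x$, each tip of which is either an individual at depth $0$, or a cut point with some label $j$ at depth $x_j$. The weight of a piece is the product of:
\begin{description}
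\item[--] $f(h)\,dh$ for each node at depth $h$;
\item[--] $sz$ for each individual, and $\xi_j$ for each cut point with label $j$;
\item[--] $e^{-\theta L}$, where $L$ is the length of the union of the paths from the top of the piece to its individuals.
\end{description}
Let $\Phi^\circ(x)$ be the total weight of the pieces of height $x$, and let $\Phi^\circ_0:=\Phi^\circ|_{z=0}$. Decomposing at the highest node gives
\begin{eqnarray*}
\Phi_0^\circ(x)&=&\sum_{x_j\le x}\xi_j+\int_0^xf\,(\Phi_0^\circ)^2\,dh,\\
\Phi^\circ(x)-\Phi_0^\circ(x)&=&sze^{-\theta x}+\int_0^xe^{-\theta(x-h)}f\,\big((\Phi^\circ)^2-(\Phi^\circ_0)^2\big)\,dh .
\end{eqnarray*}
So Lemma \ref{lem:key} applies with $S(x)=\sum_{x_j\le x}\xi_j$. Substitution shows that its three equations are solved, for $s=1$, by
$$
\alpha(x)=\frac1{g(x)}\sum_{x_j\le x}\xi_jg(x_j),\qquad\beta(x)=\frac{e^{-\theta x}}{g(x)^2},\qquad\gamma(x)=\int_0^xf\beta\,dh .
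$$

The cuts produce a root piece of infinite height without individuals and, for each $j$, a piece of height $x_j$ with $k_j$ individuals. Each label appears exactly once among all their cut points. Conversely, every such collection of pieces reassembles into exactly one plane tree. Indeed, label $j$ can appear in piece $i$ only if $x_i>x_j$, so no cycle can form. The density $\prod_if(H_i)$ and the probability of avoiding mutations both factorise over the pieces. The mean number of lists with ages in $dx_1\cdots dx_K$ is therefore
$$
\theta^K\,dx_1\cdots dx_K\ [\xi_1\cdots\xi_K]\ \alpha(\infty)\prod_j\beta(x_j)\gamma(x_j)^{k_j-1},
$$
which is the announced formula.\hfill$\Box$

\section{The sampling formula for large samples}\label{sec:large}

\subsection{Statement}

Let $\cX$ be the set of nonnegative sequences $y$ with $\|y\|\le1$. It is compact for the product topology. The defect $1-\|y\|$ accounts for the individuals in families whose size tends to infinity.

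\begin{thm}\label{thm:large}
The function $I$ defined in \eqref{eq:I} is finite, convex and continuous on $\cX$, and
$$
\lim_{n\to\infty}\ \max_a\ \Big|\frac1n\log\PP(\bA_n=a)+I(a/n)\Big|=0,
$$
where the maximum is over all spectra of size $n$. In particular, $\bA_n/n$ satisfies the large deviation principle on $\cX$ with speed $n$ and rate function $I$.
\end{thm}

The lower bound is obtained by concatenating finite samples, in the manner of Lanford \cite{La}. The difficulty is to produce one given spectrum exactly, including its large families, at the optimal cost.

\subsection{Four lemmas}

From now on $s$ and the $u_k$ are positive numbers. The series $\alpha,\beta,\gamma,\Phi$ have nonnegative coefficients, and we use the same letters for their sums in $[0,\infty]$. We abbreviate $\Phi(x):=\Phi(x;1)$.

\begin{lem}\label{lem:minimal}
The sums $(\alpha,\beta,\gamma)$ solve
\begin{gather*}
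\alpha(x)=\int_0^x\big(f\alpha^2+\theta\beta U(\gamma)\big)\,dh,\qquad\gamma(x)=\int_0^xf\beta\,dh,\\
\beta(x)=se^{-\theta x}+2\int_0^xe^{-\theta(x-h)}f\alpha\beta\,dh,
\end{gather*}
and they lie below every nonnegative supersolution of these equations. If $u_k=1$ for large $k$, then $(s,u)$ is admissible if and only if $\Phi(x)<\infty$ for all $x<t^*$.
\end{lem}

\paragraph{Proof.}
The right-hand sides are monotone. The Picard iterates started from $0$ increase coefficientwise to the formal solution, and their sums stay below any supersolution. Monotone convergence gives the first claim. For the second, note that $\Phi=\alpha+\beta\sum_k\gamma^{k-1}$ is finite exactly when $\alpha,\beta$ are finite and $\gamma<1$, and that a solution of \eqref{eq:ode} with $\gamma<1$ is nonnegative.\hfill$\Box$

\begin{lem}\label{lem:cut}
For $x<x'$,
\begin{equation}\label{eq:cut}
\Phi(x')\ge\sum_{J\ge1}\big(F(x')-F(x)\big)^{J-1}\big(e^{-\theta(x'-x)}\Phi(x)\big)^J .
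\end{equation}
If $(s,u)$ is admissible and $B:=\max_k\max(u_k,1/u_k)$, then $\Phi\le BW$ on $[0,t^*)$, and
$$
\limsup_{n\to\infty}\frac1n\log\EE\big(u^{\bA_n}\big)\le-\log s .
$$
\end{lem}

\paragraph{Proof.}
The branches longer than $x$ split the sample into $J$ consecutive blocks. Given the positions of these branches, the blocks are independent below depth $x$. Forbidding mutations between depths $x$ and $x'$ gives \eqref{eq:cut}.

Each block contains at most one allele older than $x$. These alleles thus contribute a factor between $B^{-J}$ and $B^J$, whence
\begin{eqnarray*}
\Phi(x')&\ge&\sum_J\big(F(x')-F(x)\big)^{J-1}\big(\Phi(x)/B\big)^J,\\
\sum_ns^n\,\EE\big(u^{\bA_n}\big)&\le&\sum_JW(x)^{1-J}\big(B\Phi(x)\big)^J .
\end{eqnarray*}
For admissible $(s,u)$, the first series converges. Letting $x'\uparrow t^*$ gives $\Phi(x)\le BW(x)$. Now let $\tilde\Phi$ be the series evaluated at some $\tilde s<s$. For every $m$,
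$$
\frac{\tilde\Phi(x)}{W(x)}\le\frac1{W(x)}\sum_{n\le m}(B\tilde s)^n+B\,(\tilde s/s)^m .
$$
Hence $\tilde\Phi(x)/W(x)\to0$ as $x\uparrow t^*$. The second inequality, used at $\tilde s$, then shows that $\sum_n\tilde s^n\EE(u^{\bA_n})<\infty$.\hfill$\Box$

\begin{lem}\label{lem:delete}
Suppose that a spectrum $a$ of size $n$ can be obtained from a spectrum $\tilde a$ by removing $d$ individuals. Then
$$
\PP(\bA_{n+d}=\tilde a)\le\binom{n+d}{d}\,2^d\,\PP(\bA_n=a).
$$
\end{lem}

\paragraph{Proof.}
Fix the positions of the removed individuals. The branch lengths of the tree spanned by the others are independent. Each is the maximum of some number $j$ of copies of $H$, so its density is at most $jf\le2^{j-1}f$. The sum of the numbers $j-1$ is at most $d$. The mutations on the spanned tree are still Poissonian, and they determine the partition of the remaining individuals. So these have spectrum $a$ with probability at most $2^d\,\PP(\bA_n=a)$. Now sum over the positions.\hfill$\Box$

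\bigskip
A \emph{pattern} is a pair $\pi=(b,l)$, where $b$ is a spectrum (possibly zero) and $l\ge0$ is an integer, with size $m:=\|b\|+l\ge1$. We call $l$ its \emph{clone}. For $t<t^*$, its weight is
$$
w_t(\pi):=\PP\Big(\max_{1\le i<m}H_i\le t,\ \bA_m(t)=b,\ Z_m(t)=l\Big),
$$
so that $\Phi(t)=\sum_\pi w_t(\pi)\,s^mu^b$. There are $e^{o(m)}$ patterns of size $m$.

\begin{lem}\label{lem:glue}
For each $t<t^*$ there are $\kappa_t\in(0,1)$ and $\bar t\in(t,t^*)$ with the following property. Take any patterns $\pi_1,\ldots,\pi_J$ and split them into consecutive groups. Let $\tilde a$ consist of all their alleles $b$, together with one allele for each group, formed by the union of its clones if this is nonempty. Then, with probability at least $\kappa_t^J\prod_jw_t(\pi_j)$, the sample of size $\|\tilde a\|$ has spectrum $\tilde a$, and all its branch lengths and ages are at most $\bar t$.
\end{lem}

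\paragraph{Proof.}
Choose $t<t_1<t_2<\bar t<t^*$ at which $F$ takes four different values. Realise the patterns in consecutive blocks below depth $t$. Between two blocks, ask for a branch with length in $(t,t_1]$ if they are in the same group, and in $(t_2,\bar t\,]$ otherwise. Ask that the first branch of each block have no mutation in $(t,t_1]$, and that the first branch of each group have one in $(t_1,t_2]$. These requirements are independent and cost at most a fixed factor per block. They produce $\tilde a$.\hfill$\Box$

\bigskip
Let $t_0$ be the value of $\bar t$ for $t=0$. Apply the construction at $t=0$ to single individuals, whose pattern $(0,1)$ has weight $1$. For $t\in[t_0,t^*)$ we get
\begin{equation}\label{eq:fill}
w_t(b,0)\ge\kappa_0^{\|b\|},\qquad w_t(0,l)\ge e^{-\theta t}\kappa_0^{\,l},
\end{equation}
using only branches of length at most $t_0$. For the second bound, we use one group and forbid mutations on branch $0$ below depth $t$.

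\subsection{Proof of Theorem \ref{thm:large}}

Let $a^n$ be spectra of size $n$, with $n\to\infty$ along any subsequence and $a^n/n\to y\in\cX$. We will prove that
\begin{equation}\label{eq:seq}
\frac1n\log\PP(\bA_n=a^n)\longrightarrow-I(y).
\end{equation}
Every $y\in\cX$ is such a limit. So $I$ is finite by \eqref{eq:fill}, and continuous by a diagonal argument. It is convex by definition. Compactness of $\cX$ then gives the uniform convergence. The large deviation principle follows because there are $e^{o(n)}$ spectra of size $n$.

\paragraph{Step 1: upper bound.}
For admissible $(s,u)$, we have $\PP(\bA_n=a^n)\le\EE(u^{\bA_n})/u^{a^n}$. By Lemma \ref{lem:cut}, the upper limit in \eqref{eq:seq} is at most $-\log s-\sum_ky_k\log u_k$, and so at most $-I(y)$.

\paragraph{Step 2: building $a^n$ from patterns.}
Let $\Lambda$ be the lower limit in \eqref{eq:seq}. Fix $\eps\in(0,1)$ and $t\in[t_0,t^*)$. For a pattern $\pi=(b,l)$ with size $m$ and positive weight, put $v(\pi):=m^{-1}\log(\kappa_tw_t(\pi))$. For a probability $\mu$ on finitely many such patterns, put
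$$
y^\mu:=\sum_\pi\mu(\pi)\,b/m,\qquad v^\mu:=\sum_\pi\mu(\pi)\,v(\pi).
$$
We claim that, for a constant $C$ depending only on $\eps$ and $\kappa_0$,
\begin{equation}\label{eq:primal}
\Lambda\ge v^\mu-C\,\|y-y^\mu\|-\eps .
\end{equation}

Put $\Delta:=\|y-y^\mu\|\le2$. By \eqref{eq:fill}, we have $v(0,l_0)\ge2\log\kappa_0$ for all large $l_0$; fix such an $l_0$. Let $m^*$ be the largest of $l_0$ and the sizes of the patterns charged by $\mu$. Given $\eta\in(0,1)$, choose $L\ge m^*/\eta$ such that $\sum_{k>L}ky_k\le\eta$. We use:
\begin{enumerate}
\item[(i)] $\lfloor n\mu(\pi)/m\rfloor$ copies of each pattern $\pi$;
\item[(ii)] $\lceil n(\Delta+3\eta)/l_0\rceil$ copies of $(0,l_0)$;
\item[(iii)] one pattern $(b^0,0)$ made of the alleles of $a^n$ of size at most $L$ which (i) fails to supply, if there are any.
\end{enumerate}
Since $\|b^0\|\le n\Delta+o(n)$, the total size is $n+d$ with $d\le n(2\Delta+3\eta)+o(n)$.

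The spectrum $a^n$ has at most $n/L$ alleles larger than $L$, and their total size is at most $n(1-\|y\|+\eta)+o(n)$. The clones in (i) and (ii) have total size at least $n(1-\|y\|+3\eta)-O(1)$. For each large allele in turn, form a group by adding patterns until their clones reach the required size. Each group overshoots by less than $m^*$, and $m^*n/L\le\eta n$. So the supply does not run out when $n$ is large. Put the remaining patterns in a last group.

The resulting spectrum $\tilde a$ reduces to $a^n$ after the removal of $d$ individuals. By Lemma \ref{lem:glue} and \eqref{eq:fill},
$$
\log\PP(\bA_{n+d}=\tilde a)\ge nv^\mu+2d\log\kappa_0-O(1).
$$
Now apply Lemma \ref{lem:delete}, with the bound $\binom{n+d}d2^d\le e^{\eps n}(4/\eps)^d$. Letting $n\to\infty$ and then $\eta\to0$ proves \eqref{eq:primal}.

\paragraph{Step 3: duality.}
The set $\cL:=\{\lbd:|\lbd_k|\le Ck\mbox{ for all }k\}$ is convex and compact for the product topology, and
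$$
-C\,\|y-y^\mu\|=\min_{\lbd\in\cL}\ \lbd\cdot(y^\mu-y).
$$
We use the minimax theorem \cite{Fan}: $\sup$ and $\min$ commute for a function which is concave in the first variable, and convex and lower semicontinuous in the second, provided that the second ranges over a compact convex set. By \eqref{eq:primal}, there is thus $\lbd\in\cL$ such that for every pattern with positive weight,
$$
v(\pi)+\lbd\cdot b/m\le\Lambda+\eps+\lbd\cdot y .
$$
Put $u_k:=e^{\lbd_k}$ and
\begin{equation}\label{eq:s}
\log s:=-\Lambda-2\eps-\lbd\cdot y .
\end{equation}
Then $w_t(\pi)s^mu^b\le\kappa_t^{-1}e^{-\eps m}$, so that $\Phi(t)<\infty$.

The pair $(s,u)$ depends on $t$, but the set $\cL$ does not. Fix $x<x'<t^*$ with $F(x)<F(x')$. When $t>x'$, two uses of \eqref{eq:cut} give $\Phi(x')<\infty$, and then
\begin{equation}\label{eq:unif}
\Phi(x)\le\frac{e^{\theta(x'-x)}}{F(x')-F(x)}\,.
\end{equation}
Let $t\uparrow t^*$ along a sequence on which $\lbd$ converges in $\cL$. By Fatou's lemma, the limiting pair $(s,u)$ satisfies $\Phi(x)<\infty$ for all $x<t^*$. It still satisfies \eqref{eq:s}.

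\paragraph{Step 4: truncation.}
Let $(\alpha,\beta,\gamma)$ correspond to this pair, so that $\gamma<1$ on $[0,t^*)$. Let $u^L$ be obtained from $u$ by setting $u_k=1$ for $k>L$, and let $U_L$ be the associated series. Fix $r\in(0,1)$. Since $U\ge u_1>0$, we have, for all large $L$,
$$
r\,U_L(r\gamma)\le r\,U(\gamma)+\frac{r^L}{1-r}\le U(\gamma).
$$
Thus $(\alpha,r\beta,r\gamma)$ is a supersolution for the pair $(rs,u^L)$. By Lemma \ref{lem:minimal} this pair is admissible, and so
$$
I(y)\ge\log(rs)+\sum_{k\le L}\lbd_ky_k .
$$
Let $L\to\infty$ and $r\to1$. By \eqref{eq:s} we obtain $I(y)\ge-\Lambda-2\eps$. This completes the proof of \eqref{eq:seq}.\hfill$\Box$

\subsection{Kingman coalescent with variable size}

The Kingman coalescent is not a coalescent point process \cite{L09}. However, at the exponential scale its sampling formula is a Legendre transform of theirs. For measurable $\phi:[0,\infty)\to[0,1]$, put
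$$
f_\phi(x):=\rho(x)\exp\Big(-\int_0^x\phi\rho\Big),
$$
and define
$$
I^\rho(y):=1+\log2+\sup\Big\{\log s+\sum_ky_k\log u_k-\frac12\int_0^\infty\phi^2\rho\Big\}.
$$
The supremum is over all such $\phi$, and over all pairs $(s,u)$ which are admissible when $f=f_\phi$ and $t^*=\infty$.

\begin{thm}\label{thm:kingman}
All the conclusions of Theorem \ref{thm:large} hold with $\PP^\rho_n$ and $I^\rho$ in place of $\PP$ and $I$.
\end{thm}

\paragraph{Proof.}
Again, it is enough to prove \eqref{eq:seq}. Consider a sample of size $n'$ under $\PP^\rho_n$, and list its coalescence times in uniform random order. Their joint density is
\begin{equation}\label{eq:density}
\frac{n'!}{(2n)^{n'-1}}\ \prod_{i=1}^{n'-1}\rho(h_i)\ \exp\Big(-\frac1n\int_0^\infty\binom{N(x)}2\rho(x)\,dx\Big),
\end{equation}
where $N(x):=1+\#\{i:h_i>x\}$ is the number of lineages. For $n'=n$, the prefactor is $(2e)^{-n+o(n)}$.

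\smallskip
\emph{Upper bound.} Since $\binom N2\ge n\phi(N-1)-n^2\phi^2/2$, the density for $n'=n$ is at most
$$
(2e)^{-n+o(n)}\,\exp\Big(\frac n2\int\phi^2\rho\Big)\prod_if_\phi(h_i).
$$
Let $(s,u)$ be admissible for $f_\phi$. Then $(1/\alpha)'\le-f_\phi$ on $(0,\infty)$, so $c:=\int f_\phi$ is finite. Replacing $(\alpha,\beta)$ with $(c\alpha,c\beta)$ shows that $(cs,u)$ is admissible for the probability density $f_\phi/c$. Step 1, applied to this density, gives the upper bound.

\smallskip
\emph{Lower bound.} Lemmas \ref{lem:minimal} and \ref{lem:glue} and the bounds \eqref{eq:cut} and \eqref{eq:fill} only require $f$ to be locally integrable, if branch lengths are integrated against $\prod_if(h_i)\,dh_i$ and $F(x)=\int_0^xf$. Define weights and constants in this way with $f=\rho$. Lemma \ref{lem:delete} holds under $\PP^\rho_n$ by sampling consistency.

Let $\omega_\pi$ be the measure, of total mass $w_t(\pi)$, on the configurations below depth $t$ which realise $\pi$. We now let $\mu$ charge finitely many pairs $(\pi,Q)$, where $Q$ is a probability with bounded density with respect to $\omega_\pi$. Put
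$$
v(\pi,Q):=\frac1m\Big(\log\kappa_t-\int\log\frac{dQ}{d\omega_\pi}\,dQ\Big),\qquad M_{\pi,Q}(x):=\frac1m\int N(x)\,dQ\in[0,1],
$$
and let $v^\mu$ and $M^\mu$ be their $\mu$-averages.

In Step 2, draw the copies in (i) independently according to their laws $Q$. In (ii) and (iii), use only the configurations behind \eqref{eq:fill}, whose branches are at most $t_0$. The glued sample has one lineage beyond depth $\bar t$. Below $\bar t$, its number of lineages is at most the sum of those of the blocks. The blocks in (i) are independent and have bounded size. Hence, uniformly in $x\le\bar t$, the mean of $N(x)^2$ is at most
$$
n^2\Big(M^\mu(x)+(2\Delta+3\eta)\mathbf 1_{\{x\le t_0\}}+5/l_0\Big)^2+o(n^2).
$$
Apply Jensen's inequality to \eqref{eq:density} with $n'=n+d$, use $(n+d)!\ge n!\,n^d$, and take $l_0$ large. In place of \eqref{eq:primal} we obtain
$$
\Lambda+1+\log2\ge v^\mu-\frac12\int_0^{\bar t}(M^\mu)^2\rho-C\,\|y-y^\mu\|-2\eps,
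$$
where $C$ does not depend on $t$.

The quadratic term is the minimum of $\int_0^{\bar t}(\phi^2/2-\phi M^\mu)\rho$ over $\phi$ with values in $[0,1]$. These functions form a weakly compact convex subset of $L^2([0,\bar t\,],\rho\,dx)$. The minimax theorem thus gives $\lbd\in\cL$ and $\phi$ such that, for all $(\pi,Q)$,
$$
v(\pi,Q)-\int_0^{\bar t}\phi M_{\pi,Q}\,\rho+\frac{\lbd\cdot b}m\le\Lambda+1+\log2+2\eps+\lbd\cdot y-\frac12\int_0^{\bar t}\phi^2\rho .
$$
Take $Q$ proportional to $\exp(-\sum_i\int_0^{h_i}\phi\rho)\,\omega_\pi$. The first two terms then add up to $m^{-1}(\log w^\phi_t(\pi)+O(1))$, where $w_t^\phi$ is the weight for $f=f_\phi$ and the $O(1)$ depends only on $t$. As in Step 3, it follows that $\Phi(t)<\infty$ for $f=f_\phi$, $u_k=e^{\lbd_k}$ and
$$
\log s=-\Lambda-1-\log2-3\eps-\lbd\cdot y+\frac12\int_0^{\bar t}\phi^2\rho .
$$

Extend $\phi$ by $0$ and let $t\to\infty$. We have $f_\phi(x)\ge\rho(x)\exp(-\int_0^x\rho)$, so the bound \eqref{eq:unif} is uniform in $t$. As $\Phi(x)\ge se^{-\theta x}$, the values of $s$ stay bounded. Along a subsequence, $s$ and $\lbd$ converge, and $\phi$ converges weakly on compact intervals. Then $f_\phi$ converges pointwise, and $\int\phi^2\rho$ can only decrease in the limit. Fatou's lemma and Step 4 now give $I^\rho(y)\ge-\Lambda-3\eps$.\hfill$\Box$

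\section{All neutral binary genealogies}\label{sec:all}

\subsection{Statement}

The function $D$ of \eqref{eq:D} is homogeneous of degree one and involves no model parameter. For a spectrum with $K$ alleles, $D(a)/K$ is the least relative entropy of $a/K$ with respect to a mixture of geometric laws.

\begin{thm}\label{thm:all}
\begin{enumerate}
\item[(i)] For every neutral binary genealogy, every $\theta>0$ and every spectrum $a$ of size $n$,
$$
\PP(\bA_n=a)\le e^2n^2\,e^{-D(a)} .
$$
\item[(ii)] Fix $\theta>0$. With the supremum taken over all coalescent point processes,
$$
\lim_{n\to\infty}\ \max_a\ \frac1n\,\Big|\log\sup\PP(\bA_n=a)+D(a)\Big|=0 .
$$
\end{enumerate}
\end{thm}

\begin{cor}\label{cor:test}
For every neutral binary genealogy and every $r>0$,
\begin{equation}\label{eq:test}
\PP\big(D(\bA_n)\ge nr\big)\le e^2n^2\exp\big(\pi\sqrt{2n/3}-nr\big).
\end{equation}
Along any sequence of such genealogies, every limit in law of $\bA_n/n$ is almost surely of the form \eqref{eq:lambert}, with $t^*=\infty$ and a nondecreasing $W_\theta:(0,\infty)\to[1,\infty]$, possibly random.

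Conversely, let $\delta>0$ and let $n$ be large. Any set of spectra which has probability at most $e^{-n(r+\delta)}$ under every coalescent point process is contained in $\{D\ge nr\}$.
\end{cor}

The classical tests of neutrality built on Ewens' formula \cite{Wa} assume a constant population size. By \eqref{eq:test}, rejecting for large values of $D$ is valid whatever the demography. The converse says that this test is optimal in the sense of Hoeffding \cite{Ho}.

We will use the fact that $D$ is lower semicontinuous on $\cX$, and that the infimum in \eqref{eq:D} is attained. Indeed, rescaling $\nu$ shows that its mass may be taken equal to $\sum_ky_k\le1$. Measures of mass at most $1$ on $[0,1]$ form a compact set, and $\nu_k$ is continuous in $\nu$ if we put $G_1:=0$. The terms in \eqref{eq:D} are nonnegative and lower semicontinuous, so Fatou's lemma gives both claims.

\subsection{The upper bound}

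\begin{lem}\label{lem:evalue}
Suppose that $u_k\ge0$ for all $k$, and that $\sum_ku_kG_\gamma(k)\le1$ for all $\gamma\in[0,1)$. Then $\EE(u^{\bA_n})\le e^2n^2$ for every neutral binary genealogy.
\end{lem}

\paragraph{Proof.}
Condition on the coalescence times and go backwards in time. The \emph{load} of a lineage is the number of its descendants who have not yet met a mutation. Call it \emph{active} if its load is positive. Let $j$ be the number of active lineages and $r$ their total load. The number $j$ decreases by one when two active lineages merge, or when one of them mutates. In the second case its load becomes the size of an allele.

We use a fact that goes back to Kingman \cite{Ki}; see also \cite{GL}. Given the times and types of all past events, and the sizes of the alleles already found, the loads in random order form a uniform composition of $r$ into $j$ parts. To check this by induction, note that the type of the next event does not depend on the loads. Removing one part of a uniform composition leaves a uniform composition, given the part removed. Merging two parts also does, because each composition into $j-1$ parts can be refined in the same number $r-j+1$ of ways.

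So an allele found in state $(r,j)$, with $j\ge2$, has size $k$ with probability
$$
p(k)=\binom{r-k-1}{j-2}\Big/\binom{r-1}{j-1}=\frac{j-1}{r-1}\prod_{i=1}^{k-1}\Big(1-\frac{j-2}{r-1-i}\Big),\qquad1\le k\le r-j+1 .
$$
For $j\ge3$, this is at most $\frac{j-1}{j-2}\,G_\gamma(k)$, with $1-\gamma=(j-2)/(r-2)$. For $j=2$, it is at most $e\,G_\gamma(k)$, with $1-\gamma=1/(r-1)$. For $j=1$ the size is $r$, and $1\le en\,G_{1-1/r}(r)$.

Put $c_1:=en$, $c_2:=e$, and $c_j:=(j-1)/(j-2)$ for $j\ge3$. The step from $j$ to $j-1$ multiplies the product of the weights of the alleles found by a factor with conditional mean at most $c_j$. Each value of $j$ is left exactly once, so $\EE(u^{\bA_n})\le\prod_{j\le n}c_j\le e^2n^2$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{thm:all} (i).}
The weights come from the gradient condition for mixture likelihoods \cite{Li}, as in the construction of e-variables in \cite{GHK}. Let $\nu$ attain $D(a)$. Put $u_k:=a_k/\nu_k$ if $a_k>0$, and $u_k:=0$ otherwise. Adding a small mass at $\gamma$ to $\nu$ cannot lower the sum in \eqref{eq:D}, so $\sum_ku_kG_\gamma(k)\le1$. Rescaling $\nu$ cannot lower it either, so $\sum_k\nu_k=\sum_ka_k$, and thus $u^a=e^{D(a)}$. Lemma \ref{lem:evalue} and Markov's inequality conclude the proof.\hfill$\Box$

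\subsection{Coalescent point processes attain the bound}

Write $I_W$ for $I$, and $\KL(q|p):=\sum_kq_k\log(q_k/p_k)$. Recall $(\alpha_0,\beta_0,\gamma_0)$ from \eqref{eq:zero}. In \eqref{eq:lambert}, alleles of age $x$ occur with density $\theta e^{-\theta x}(1-\gamma_0(x))$, and their sizes have law $G_{\gamma_0(x)}$. The next lemma bounds the cost of changing this law while keeping its mean.

\begin{lem}\label{lem:entropy}
For $x<t^*$, let $q(x)$ be a law on $\{1,2,\ldots\}$, measurable in $x$, with the same mean as $G_{\gamma_0(x)}$. Put $y:=\int_0^{t^*}\theta e^{-\theta x}(1-\gamma_0)\,q\,dx$. Then
$$
I_W(y)\le\int_0^{t^*}\theta e^{-\theta x}(1-\gamma_0)\,\KL(q|G_{\gamma_0})\,dx .
$$
\end{lem}

\paragraph{Proof.}
We may assume that the right-hand side is finite. Let $(s,u)$ be admissible, with solution $(\alpha,\beta,\gamma)$. Put $\hat\alpha:=\log(\alpha/\alpha_0)$, and define $\hat\beta$ and $\hat\gamma$ likewise. As long as $\gamma_0=0$ we also have $\gamma=0$, and terms in $\hat\gamma$ are omitted. These three functions are bounded on compact subintervals of $[0,t^*)$. Set
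$$
p_1:=\alpha_0/W^2,\qquad p_2:=e^{-\theta x}(1-\gamma_0),\qquad p_3:=e^{-\theta x}\gamma_0,\qquad V:=p_1\hat\alpha+p_2\hat\beta+p_3\hat\gamma .
$$
By \eqref{eq:ode} and \eqref{eq:zero}, we have $p_1+p_2=1/W$ and
$$
p_1'=\theta p_2-f\alpha_0(p_1+2p_2),\qquad p_2'=-e^{-\theta x}f\beta_0-\theta p_2,\qquad p_3'=e^{-\theta x}f\beta_0-\theta p_3 .
$$
Let $E:=\sum_kq_k\log u_k-\KL(q|G_{\gamma_0})$. Jensen's inequality and the assumption on the mean give
$$
\log\big((1-\gamma_0)U(\gamma)\big)\ge E+\frac{\gamma_0}{1-\gamma_0}\,\hat\gamma .
$$
Using this and the inequality $e^v-1\ge v$ in \eqref{eq:ode}, we get
\begin{eqnarray*}
p_1\hat\alpha'&\ge&f\alpha_0p_1\hat\alpha+\theta p_2(\hat\beta-\hat\alpha+E)+\theta p_3\hat\gamma,\\
p_2\hat\beta'&\ge&2f\alpha_0p_2\hat\alpha,\\
p_3\hat\gamma'&\ge&e^{-\theta x}f\beta_0(\hat\beta-\hat\gamma).
\end{eqnarray*}
On adding $p_1'\hat\alpha+p_2'\hat\beta+p_3'\hat\gamma$, all the terms in $\hat\alpha,\hat\beta,\hat\gamma$ cancel. Thus $V'\ge\theta p_2E$, and $V(0+)=\log s$.

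On the other hand,
$$
\frac\Phi W=\frac{\alpha_0}We^{\hat\alpha}+\sum_{k\ge1}\frac{\beta_0\gamma_0^{k-1}}W\,e^{\hat\beta+(k-1)\hat\gamma},
$$
and the coefficients add up to $1$. Jensen's inequality and Lemma \ref{lem:cut} give $WV\le\log(\Phi/W)\le\log B$. Letting $x\uparrow t^*$, we obtain $\log s+\int_0^{t^*}\theta p_2E\,dx\le0$. Now take the supremum over $(s,u)$.\hfill$\Box$

\paragraph{Proof of Theorem \ref{thm:all} (ii).}
It is enough to show that
\begin{equation}\label{eq:inf}
\inf_WI_W(y)\le D(y)\qquad y\in\cX .\end{equation}
Indeed, suppose that $a^n/n\to y$ along a subsequence. Then \eqref{eq:inf}, Theorem \ref{thm:large} and the lower semicontinuity of $D$ give $\log\sup\PP(\bA_n=a^n)\ge-D(a^n)-o(n)$. Part (i) gives the reverse bound, and compactness gives uniformity.

Fix $y$ and $\eps>0$. There is a finitely supported $\nu=\sum_iw_i\delta_{\gamma_i}$ for which the sum in \eqref{eq:D} is at most $D(y)+\eps$. To see this, add a small atom at $1/2$ to a minimiser and then discretise the minimiser. The atom ensures that $|\log\nu_k|=O(k)$ uniformly, so dominated convergence applies.

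Define masses $m_i$ and laws $q^i$ by $m_iq^i_k:=y_kw_iG_{\gamma_i}(k)/\nu_k$, discarding the indices with $m_i=0$. Then $y=\sum_im_iq^i$. Since $m\log(m/w)\ge m-w$, we have
$$
\sum_im_i\,\KL(q^i|G_{\gamma_i})=\sum_ky_k\log\frac{y_k}{\nu_k}-\sum_im_i\log\frac{m_i}{w_i}\le D(y)+\eps .
$$
Now replace each $\gamma_i$ with the value for which $G_{\gamma_i}$ has the same mean as $q^i$. This can only decrease the left-hand side, and it gives $\sum_im_i/(1-\gamma_i)=\|y\|$. Relabel so that the $\gamma_i$ are nondecreasing.

Fix $r\in(0,1)$, and measure intervals with $\theta e^{-\theta x}dx$. We build a continuous, nondecreasing, piecewise affine function $\gamma_0$ on an interval $[0,t^*]$, which goes from $0$ to $1$ and is less than $1$ before $t^*$. For each $i$, it equals $\gamma_i$ on an interval $J_i$ of measure $rm_i/(1-\gamma_i)$. These intervals are disjoint, and the rest of $[0,t^*]$ has measure $(1-r)/2$. This is possible because $r\|y\|+(1-r)/2<1$. Put
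$$
W_\theta:=\frac1{1-\gamma_0},\qquad W(x):=1+\int_0^xe^{\theta h}W_\theta'(h)\,dh .
$$
This defines a coalescent point process with a branch length density, for which \eqref{eq:zero} returns the chosen $\gamma_0$.

Apply Lemma \ref{lem:entropy} with $q=q^i$ on $J_i$, and $q=G_{\gamma_0}$ elsewhere. We obtain
$$
I_W\big(ry+(1-r)y'\big)\le r\,(D(y)+\eps)
$$
for some $y'\in\cX$. Take spectra $a^n$ of size $n$ and $b^n$ of size $d:=\lfloor n(1-r)/r\rfloor$, such that $a^n/n\to y$ and $b^n/d\to y'$. Apply Lemma \ref{lem:delete} to $a^n$ and $a^n+b^n$, and use Theorem \ref{thm:large} on both sides. This gives
$$
I_W(y)\le D(y)+\eps+\lim_{n\to\infty}\frac1n\log\Big(\binom{n+d}d2^d\Big).
$$
The last term depends only on $r$ and vanishes as $r\to1$. This proves \eqref{eq:inf}.\hfill$\Box$

\paragraph{Proof of Corollary \ref{cor:test}.}
Summing Theorem \ref{thm:all} (i) over spectra gives \eqref{eq:test}. So $D(\bA_n/n)\to0$ in probability. By lower semicontinuity, any limit $y$ satisfies $D(y)=0$ almost surely, that is, $y_k=\nu_k$ for all $k$ and some $\nu$. The measure $\nu(d\gamma)/(1-\gamma)$ has mass $\|y\|\le1$. Complete it to a probability by an atom at $1$, and write this probability as the image of $\theta e^{-\theta x}dx$ under a nondecreasing function $\gamma_0$. Then $y$ is given by \eqref{eq:lambert} with $W_\theta=1/(1-\gamma_0)$.

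Finally, by Theorem \ref{thm:all} (ii), for large $n$ every spectrum with $D(a)<nr$ has probability larger than $e^{-n(r+\delta)}$ under some coalescent point process. This is the converse statement.\hfill$\Box$

\begin{thebibliography}{99}

\bibitem{CH} Champagnat, N., Henry, B. (2016). Moments of the frequency spectrum of a splitting tree with neutral Poissonian mutations. \emph{Electron. J. Probab.} 21. arXiv:1509.06500.

\bibitem{CL1} Champagnat, N., Lambert, A. (2012). Splitting trees with neutral Poissonian mutations I: Small families. \emph{Stochastic Process. Appl.} 122, 1003--1033.

\bibitem{CL2} Champagnat, N., Lambert, A. (2013). Splitting trees with neutral Poissonian mutations II: Largest and oldest families. \emph{Stochastic Process. Appl.} 123, 1368--1414.

\bibitem{DL} Duchamps, J.-J., Lambert, A. (2018). Mutations on a random binary tree with measured boundary. \emph{Ann. Appl. Probab.} 28, 2141--2187.

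\bibitem{Ew} Ewens, W.J. (1972). The sampling theory of selectively neutral alleles. \emph{Theor. Popul. Biol.} 3, 87--112.

\bibitem{Fan} Fan, K. (1953). Minimax theorems. \emph{Proc. Natl. Acad. Sci. USA} 39, 42--47.

\bibitem{Fe} Feng, S. (2007). Large deviations associated with Poisson--Dirichlet distribution and Ewens sampling formula. \emph{Ann. Appl. Probab.} 17, 1570--1595.

\bibitem{GL} Griffiths, R.C., Lessard, S. (2005). Ewens' sampling formula and related formulae: combinatorial proofs, extensions to variable population size and applications to ages of alleles. \emph{Theor. Popul. Biol.} 68, 167--177.

\bibitem{GHK} Gr\"unwald, P., de Heide, R., Koolen, W. (2024). Safe testing. \emph{J. R. Stat. Soc. Ser. B} 86, 1091--1128.

\bibitem{Ho} Hoeffding, W. (1965). Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 369--401.

\bibitem{Ke} Kendall, D.G. (1948). On the generalized ``birth-and-death'' process. \emph{Ann. Math. Statist.} 19, 1--15.

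\bibitem{Ki} Kingman, J.F.C. (1982). The coalescent. \emph{Stochastic Process. Appl.} 13, 235--248.

\bibitem{L09} Lambert, A. (2009). The allelic partition for coalescent point processes. \emph{Markov Process. Related Fields} 15, 359--386. arXiv:0804.2572.

\bibitem{L10} Lambert, A. (2010). The contour of splitting trees is a L\'evy process. \emph{Ann. Probab.} 38, 348--395.

\bibitem{L18} Lambert, A. (2018). The coalescent of a sample from a binary branching process. \emph{Theor. Popul. Biol.} 122, 30--35.

\bibitem{LS} Lambert, A., Stadler, T. (2013). Birth--death models and coalescent point processes: the shape and probability of reconstructed phylogenies. \emph{Theor. Popul. Biol.} 90, 113--128.

\bibitem{La} Lanford, O.E. (1973). Entropy and equilibrium states in classical statistical mechanics. \emph{Lecture Notes in Physics} 20, 1--113. Springer.

\bibitem{LP} Last, G., Penrose, M. (2017). \emph{Lectures on the Poisson Process}. Cambridge University Press.

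\bibitem{Li} Lindsay, B.G. (1983). The geometry of mixture likelihoods: a general theory. \emph{Ann. Statist.} 11, 86--94.

\bibitem{M} M\"ohle, M. (2006). On sampling distributions for coalescent processes with simultaneous multiple collisions. \emph{Bernoulli} 12, 35--53.

\bibitem{P} Popovic, L. (2004). Asymptotic genealogy of a critical branching process. \emph{Ann. Appl. Probab.} 14, 2120--2148.

\bibitem{R} Richard, M. (2014). Splitting trees with neutral mutations at birth. \emph{Stochastic Process. Appl.} 124, 3206--3230.

\bibitem{Wa} Watterson, G.A. (1978). The homozygosity test of neutrality. \emph{Genetics} 88, 405--417.

\end{thebibliography}

\end{document}
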